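\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cla}{Claim}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\id}{{\rm Id}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Slow volume-preserving diffeomorphisms supported in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Volume-preserving diffeomorphisms, growth sequences.}

\begin{document}
\begin{abstract}
Every compact manifold of dimension $d\ge10$ carries a $C^\infty$
volume-preserving diffeomorphism, supported in a ball, whose growth
sequence is unbounded and sublinear. In finite smoothness the growth can
be brought down to $n^{O(1/d)}$. No symmetry of the manifold is needed.
\end{abstract}
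\maketitle

Let $f$ be a diffeomorphism of a compact Riemannian manifold $M$. The rate
at which its iterates distort lengths is recorded by the growth sequence
$$
\Gamma_n(f)=\max_{x\in M}\max\bigl(\|d_xf^n\|,\|d_xf^{-n}\|\bigr),\qquad n\ge1.
$$
A change of metric or a smooth conjugation alters this sequence only by
bounded factors. The problem of finding out which growth sequences occur
goes back to D'Ambra and Gromov \cite[7.10.C]{AG}. Of special interest is
the range between isometries and twist maps. We say that $f$ is {\it slow}
if $\Gamma_n(f)$ is unbounded and $\Gamma_n(f)=o(n)$.

Slow diffeomorphisms of the two-dimensional torus were found by
Polterovich \cite{P2}. Borichev \cite{B} showed that they can be real
analytic and area-preserving, and can grow as slowly as one wishes. Fuchs
\cite{F} carried Borichev's examples over to manifolds with an effective
action of $\T^2$; for examples on $\T^3$ with mixing properties see
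\cite{FP}. Each of these constructions starts from a circle action on $M$.
Many manifolds have no such action, for instance the closed hyperbolic
ones \cite{Y}, and on them no slow diffeomorphism seems to have been known.

To treat an arbitrary manifold one would like to make $f$ the identity
outside a ball. Here the known results suggest a linear lower bound.
Polterovich and Sodin \cite{PS} observed that $\sum1/\Gamma_n(f)<\infty$
for every increasing diffeomorphism $f\ne\id$ of the interval. They also
constructed, in a ball of any dimension, diffeomorphisms with very small
growth along a subsequence \cite[Corollary~1.8]{PS}. For these the same
series converges, so they are not slow. Polterovich proved that
$\Gamma_n(f)\ge cn$ for every area-preserving $f\ne\id$ isotopic to the
identity on a closed oriented surface of genus at least two. He obtained
the same bound for every nontrivial Hamiltonian diffeomorphism generated in
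a ball of a closed symplectic manifold with $\pi_2=0$
\cite[Theorems 1.1.A and 1.5.B]{P1}.

In this note we show that in large dimensions there is no linear lower
bound, even for volume-preserving flows, and that slow diffeomorphisms
exist regardless of the topology. In the three theorems below, $M$ is any
compact manifold of dimension $d$ with a smooth volume, and the flows can
be supported in any given ball of $M$.

\begin{thm}\label{t1}
Let $d\ge10$. There is a $C^\infty$ volume-preserving flow on $M$ whose
time-one map $f$ satisfies
$$
\sup_n\Gamma_n(f)=\infty,\qquad \lim_{n\to\infty}\frac{\Gamma_n(f)}n=0.
$$
\end{thm}

With finitely many derivatives one can save a power of $n$.

\begin{thm}\label{t2}
Let $r\ge3$ be an integer, let $d\ge2r+8$, and let $\beta>2/r$. There is a
$C^r$ volume-preserving flow on $M$ whose time-one map $f$ satisfies
$$
\sup_n\Gamma_n(f)=\infty,\qquad \Gamma_n(f)=O(n^\beta).
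$$
\end{thm}

Thus in dimension $d\ge14$ every exponent $\beta>4/(d-9)$ is allowed.
Above this threshold we get an analogue of Borichev's theorem on every
manifold.

\begin{thm}\label{t3}
Let $d$ and $\beta$ be as in Theorem~{\rm\ref{t2}}. Let $\phi$ be a positive
increasing function on $(0,\infty)$ such that $\phi(x)/x$ decreases to zero
and $\phi(x)\ge x^\beta$ for large $x$. There is a $C^1$ volume-preserving
flow on $M$ whose time-one map $f$ satisfies
$$
0<\limsup_{n\to\infty}\frac{\Gamma_n(f)}{\phi(n)}<\infty.
$$
\end{thm}

The proof of Theorem~\ref{t1} uses approximation by conjugation in the
manner of Anosov and Katok \cite{AK}, with a new local circle action at
each step. It also uses the mechanism of Thurston's counterexample to the
periodic orbit conjecture \cite{S}, in which a central rotation of a
Heisenberg manifold is imitated by large horizontal loops. The proof of
Theorem~\ref{t2} is independent, and uses a nested family of tubes like the
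one defining Smale's solenoid. Theorem~\ref{t3} follows by adding a
lacunary cocycle of the kind used in \cite{B}. We do not know whether a
$C^\infty$ example supported in a ball can satisfy $\Gamma_n=O(n^\beta)$
with $\beta<1$, or what happens for $3\le d\le9$. We do not claim that the
exponent $2/r$ is optimal.

\medskip

Any smooth volume is locally the Lebesgue measure $\vol$, so it suffices to
construct divergence-free vector fields on $\R^d$ that vanish outside a
ball. For such a field $X$, with flow $f^t$, put
$\Gamma_t(X)=\sup_x\max(\|d_xf^t\|,\|d_xf^{-t}\|)$. The ratio of
$\Gamma_t(X)$ to $\Gamma_{\lfloor t\rfloor}(X)$ is bounded above and below.
We write $\T^j=\R^j/\Z^j$, and $D^m$ for the closed unit ball of $\R^m$.

Besides the isotopy extension theorem and the uniqueness of tubular
neighborhoods \cite{H}, we need Moser's theorem \cite{Mo,Ba} in two forms.
The volume forms in each statement define the same orientation.
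\begin{itemize}
\item[(M1)] Suppose that the difference of two volume forms on a connected
manifold $O$ without boundary has compact support and integral zero. Then a
diffeomorphism with compact support in $O$ takes one form to the other.
\item[(M2)] Let a compact connected manifold with boundary be cut into
connected pieces by a closed interior hypersurface, possibly empty. Suppose
that two volume forms give the same mass to each piece. Then one is taken
to the other by a diffeomorphism that is isotopic to the identity through
diffeomorphisms preserving each piece.
\end{itemize}
(In (M2) the difference of the forms has a primitive whose restriction to
the boundary of each piece vanishes, and Moser's argument applies.)

Unboundedness comes for free, by the averaging argument familiar from
Newman's theorem on periodic transformations.

\begin{cla}\label{c1}
If $X\ne0$ is a compactly supported $C^1$ vector field on $\R^d$, then
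$\Gamma_t(X)$ is unbounded.
\end{cla}

\begin{proof}
The $C^1$ map $F_T=T^{-1}\int_0^Tf^t\,dt$ is the identity on the zero set
of $X$. Hence $\det dF_T=1$ almost everywhere on this set. Since $F_T$ has
degree one,
$$
\int_{\{X\ne0\}}\det dF_T=\vol\{X\ne0\}>0.
$$
On the other hand, $dF_T\cdot X=(f^T-\id)/T\to0$ as $T\to\infty$. If
$\Gamma_t(X)$ were bounded, then $dF_T$ would be uniformly bounded, and
$\det dF_T$ would tend to zero wherever $X\ne0$. This contradicts dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If the generator of a circle action is multiplied by an invariant cut-off
function, the resulting flow has linear growth. We approximate such a flow
by another of the same kind with a much smaller slope, and repeat. The
first circle will be the center of a Heisenberg group. Its rotation is
replaced by the holonomy of large horizontal loops, which a second circle
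traces out slowly. There are two difficulties. The holonomy depends on the
phase of the second circle, which threatens to create linear growth at
intermediate times. Also, the second circle has to become a Heisenberg
center in its turn.

Put $\omega(v,v')={\rm Im}(v_1\bar v_1'+v_2\bar v_2')$ for $v,v'\in\C^2$,
and let $G=\C^2\times\R$ with the product
$$
(v,c)(v',c')=\bigl(v+v',\,c+c'+\tfrac12\omega(v,v')\bigr).
$$
Let $\Lambda$ be the lattice generated by the four elements $(e,0)$, where
$e$ runs over the standard $\Z$-basis of $\Z[i]^2$, and let
$P=\Lambda\backslash G$. The group $G$ acts on $P$ on the right, preserving
the Haar measure. Its center acts as a free circle action of period one,
with generator $Z$. This makes $P$ a circle bundle over $\T^2\times\T^2$,
whose Euler class is a sum of generators of the groups $H^2(\T^2;\Z)$ of
the two factors.

Set $m=d-7\ge3$, and consider
$$
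V=P\times\T^2\times D^m\ni(x,\theta,y)
$$
with the product volume and the product metric, left-invariant on $P$. Put
$$
V_\delta=\{|y|\le1-\delta\}\subset V,\qquad
R_N=\partial_{\theta_1}+N\partial_{\theta_2}.
$$

\begin{cla}\label{c2}
The manifold $V$ can be embedded in $\R^d$ so that, for infinitely many
integers $N\ge2$, there is a diffeomorphism $S_N$ of $\R^d$ with
$$
S_N(V)\subset\inter V,\qquad (S_N)_*R_N=Z\ \text{ on }S_N(V).
$$
\end{cla}

\begin{proof}
Regard $S^3$ and $S^2$ as the unit and the unit imaginary quaternions, and
take a smooth map $g:\T^2\to S^2$ of degree one. The manifold
$$
\{(b_1,b_2,q)\in\T^2\times\T^2\times S^3:\ q\,g(b_1)\,q^{-1}=g(b_2)\}
$$
is the circle bundle of isomorphisms between the pull-backs of the Hopf
bundle by $g(b_1)$ and by $g(b_2)$. Its Euler class is a difference of
generators of the two factors, so it is diffeomorphic to $P$. It is the
preimage of the diagonal under a submersion onto $S^2\times S^2$, so its
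normal bundle in $\T^4\times S^3$ is a pull-back of $TS^2$. Now
$\T^4\times S^3$ is a hypersurface in $\R^8$, and $TS^2\oplus\R$ is
trivial. Hence $P\times D^3$ embeds in $\R^8$, and $P\times D^m$ embeds in
$\R^{d-2}$.

Place $P\times D^m$ in the open half-ball
$$
\{(\xi_1,\xi_2,\xi'):\ (\xi_1-2)^2+\xi_2^2+|\xi'|^2<1,\ \xi_2>0\},
$$
and embed $V$ in $\C^2\times\R^{d-4}$ by
$(\xi_1e^{2\pi i\theta_1},\xi_2e^{2\pi i\theta_2},\xi')$. Then $V$ lies in
the image of the embedding $\gamma_N:\T^1\times D^{d-1}\to\R^d$,
$$
\gamma_N(s;\rho,z,\xi')=\bigl((2+\rho)e^{2\pi is},\,e^{2\pi iNs}z,\,\xi'\bigr),
$$
and $(\gamma_N)_*\partial_s=R_N$ on $V$.

Let $\gamma:\T^1\times D^{d-1}\to\inter V$ be a tube around an orbit of
$Z$, with $\gamma_*\partial_s=Z$ and with the same orientation as the
$\gamma_N$. Any two embeddings of a circle in $\R^d$ are isotopic. The
oriented normal framings of a circle form two homotopy classes, since
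$\pi_1SO(d-1)=\Z/2$, and the framings given by $\gamma_N$ and
$\gamma_{N+1}$ lie in different classes. Therefore $\gamma$ is isotopic to
$\gamma_N$ for all $N$ of one parity. For these $N$, isotopy extension gives
$S_N$ with $S_N\gamma_N=\gamma$.
\end{proof}

Fix this embedding, and call the integers $N$ of Claim~\ref{c2}
{\it admissible}. Let $B\subset\R^d$ be an open ball. A {\it chart} is a
diffeomorphism $J:\R^d\to B$ such that $J^*\vol$ is a constant multiple of
the product volume on $V$. Charts exist, by (M2) and isotopy extension.

\begin{cla}\label{c3}
Given a chart $J$, an admissible $N$ and $0<\delta<1$, there is a chart
$J'$ such that
$$
J(V_\delta)\subset J'(\inter V),\qquad J'_*Z=J_*R_N\ \text{ on }J(V_\delta).
$$
\end{cla}

\begin{proof}
The map $J_1=JS_N^{-1}$ has both properties, but need not be a chart. Let
$\Omega=J_1^*\vol$, and let $\bar\Omega$ be the average of $\Omega|_V$ under
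the circle action of $Z$. The two forms have the same mass on $V$. They
agree on $S_N(V)$, because $R_N$ preserves $J^*\vol$. Extend $\bar\Omega$
to a volume form on $\R^d$ so that $\bar\Omega-\Omega$ has compact support
and integral zero. By (M1) there is a diffeomorphism $g_1$, compactly
supported in the connected set $\R^d\setminus S_N(V_\delta)$, with
$g_1^*\Omega=\bar\Omega$.

Next, $Z$-invariant volume forms on $V$ correspond to volume forms on the
orbit space $\T^6\times D^m$. Apply (M2) there, and lift the isotopy to $V$
by a connection. We get a diffeomorphism $g_2$ of $V$ that preserves $Z$,
is isotopic to the identity, and pulls $\bar\Omega$ back to a multiple of
the product volume. Extend it to $\R^d$, and put $J'=J_1g_1g_2$.
\end{proof}

A {\it state} is a triple $\tau=(J,\chi,\nu)$, where $J$ is a chart,
$\chi:D^m\to[0,1]$ is smooth with support in the open ball, and $\nu>0$. We
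view $\chi$ as a function on $V$, and set
$$
X_\tau=J_*(\nu\chi^2Z).
$$
Extended by zero, this is a smooth divergence-free field on $\R^d$,
supported in $B$. For $E\subset V$ put
$\kappa(J,E)=\sup_E\|dJ\|\cdot\sup_E\|(dJ)^{-1}\|$. The {\it slope} of
$\tau$ is
$$
\rho(\tau)=\nu\,\max|d\chi|\cdot\kappa\bigl(J,\{d\chi\ne0\}\bigr).
$$
Only the distortion of $J$ on the set where $\chi$ varies enters the
slope. The main step is as follows.

\begin{cla}\label{c4}
Let $\tau$ be a state with $\rho(\tau)\le\eps$. There are a constant $L$ and
states $\tau_\ell$, $\ell\ge1$, such that
$$
X_{\tau_\ell}\to X_\tau\ \text{ in }C^\infty,\qquad
\rho(\tau_\ell)\to0\qquad(\ell\to\infty),
$$
and, for all sufficiently large $\ell$,
\begin{equation}\label{e1}
\Gamma_t(X_{\tau_\ell})\le L+4\eps|t|,\qquad t\in\R.
\end{equation}
\end{cla}

\begin{proof}
Let $\tau=(J,\chi,\nu)$ and $K=\kappa(J,V)$. Choose an admissible $N$ with
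\begin{equation}\label{e2}
4\pi\nu K/N\le\eps,
\end{equation}
and choose $\delta$ so that $\chi$ is supported in $\inter V_\delta$. Take
$J'$ from Claim~\ref{c3}, and a cut-off function $\chi'(y)$ that equals one
on $(J')^{-1}J(V_\delta)$. None of these objects depends on $\ell$, and
below $C$ denotes constants that do not depend on $\ell$ or $t$.

Define $\Phi:\T^2\to\C^2$ by
$$
\Phi(\theta)=\Bigl(\sqrt{1-1/N}\,e^{2\pi i\theta_1},\
\sqrt{1/N}\,e^{2\pi i((1-N)\theta_1+\theta_2)}\Bigr).
$$
Then $|\Phi|=1$ and $R_N\Phi=2\pi i\Phi$. The weights are chosen to make
the following one-form small:
\begin{equation}\label{e3}
\omega(\Phi,d\Phi)=-2\pi\Bigl[\Bigl(1-\frac1N\Bigr)d\theta_1
+\frac{(1-N)d\theta_1+d\theta_2}N\Bigr]=-\frac{2\pi}N\,d\theta_2 .
\end{equation}

Put
$$
\Psi(\theta,y)=\bigl(\ell\chi(y)\Phi(\theta),0\bigr)\in G,\qquad
h(x,\theta,y)=\bigl(x\Psi(\theta,y),\theta,y\bigr).
$$
The map $H=JhJ^{-1}$ extends by the identity to a volume-preserving
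diffeomorphism of $B$, supported in $J(V_\delta)$. Hence $HJ'$ is a chart.
We set
$$
\lambda=\frac\nu{\pi\ell^2},\qquad \tau_\ell=(HJ',\chi',\lambda).
$$
The set $J'(\{d\chi'\ne0\})$ does not meet $J(V_\delta)$, so
$\rho(\tau_\ell)=C\lambda\to0$.

Outside the invariant set $J(V_\delta)$, the field $X_{\tau_\ell}$ equals
$J'_*(\lambda\chi'^2Z)$. The differential of its flow there has norm at most
\begin{equation}\label{e4}
\kappa(J',V)\,(1+C\lambda|t|).
\end{equation}
On $J(V_\delta)$ the field equals $J_*h_*(\lambda R_N)$. In the chart $J$
its flow is
\begin{equation}\label{e5}
(x,\theta,y)\mapsto\bigl(x\cdot(w,c),\ \theta+\lambda t(1,N),\ y\bigr),
\end{equation}
where $(w,c)=\Psi(\theta,y)^{-1}\Psi(\theta+\lambda t(1,N),y)$. Since
$\omega(\Phi,e^{is}\Phi)=-\sin s$, we have
$$
w=\ell\chi\,(e^{is}-1)\Phi,\qquad c=\tfrac12\ell^2\chi^2\sin s,\qquad
s=2\pi\lambda t .
$$
The derivative of $(w,c)$ in $t$ at $t=0$ is
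$(2\pi i\lambda\ell\chi\Phi,\ \nu\chi^2)$. Therefore, on all of $\R^d$,
$$
X_{\tau_\ell}-X_\tau=\lambda\,J'_*(\chi'^2Z)
+2\pi\lambda\ell\,J_*\bigl(\chi\cdot(i\Phi,0)\bigr),
$$
where $(i\Phi,0)$ is understood in the left-invariant frame on $P$. Both
fields on the right are fixed, and their coefficients tend to zero. This
proves the convergence.

It remains to estimate the differential of \eqref{e5}. Take a unit tangent
vector $((\xi,\zeta),\dot\theta,\dot y)$, written in the left-invariant
frame, and let a dot denote differentiation along it. By the group law,
its image is the same vector plus the following vector tangent to $P$:
$$
\bigl(\dot w,\ \omega(\xi,w)+\dot c-\tfrac12\omega(w,\dot w)\bigr).
$$
Since $\ell^2|s|=2\nu|t|$, we have
$$
|w|+|\dot w|\le C\ell|s|\le C|t|/\ell,\qquad |\dot c|\le2\nu|t|\,|d\chi(y)|.
$$
The remaining term is the one that depends on the phase. Using \eqref{e3}
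and the inequality $|e^{is}-1|^2\le2|s|$, we get
$$
\tfrac12|\omega(w,\dot w)|
=\tfrac12\ell^2\chi^2|e^{is}-1|^2\,|\omega(\Phi,\dot\Phi)|
\le\frac{4\pi\nu|t|}N .
$$
Thus the differential of \eqref{e5} has norm at most
$$
1+C|t|/\ell+2\nu|t|\,|d\chi(y)|+4\pi\nu|t|/N .
$$
The flow preserves $y$. Passing to the Euclidean metric therefore costs a
factor $K$ in general, and only the factor $\kappa(J,\{d\chi\ne0\})\le K$
when $d\chi(y)\ne0$. By \eqref{e2}, the resulting bound on $J(V_\delta)$ is
$$
K+CK|t|/\ell+2\rho(\tau)|t|+\eps|t|.
$$
Together with \eqref{e4}, this gives \eqref{e1} for large $\ell$, with
$L=\max(K,\kappa(J',V))$.
\end{proof}

Now we run the induction. Start with a state whose field $X_1$ is not zero
and whose slope is at most $1/2$, and put $T_0=0$. Suppose that $X_k$ is the
field of a state of slope at most $2^{-k}$. Apply Claim~\ref{c4} with
$\eps=2^{-k}$, let $L_k$ be the constant it provides, and put
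$T_k=\max(2^kL_k,\,T_{k-1}+1)$. The time $T_k$ is fixed before $\ell$ is
chosen. Taking $\ell$ large, we get a state of slope at most $2^{-k-1}$
whose field $X_{k+1}$ satisfies
\begin{align}
\|X_{k+1}-X_k\|_{C^k}&\le2^{-k-1}\|X_1\|_{C^0},\label{e6}\\
|\Gamma_t(X_{k+1})-\Gamma_t(X_k)|&\le2^{-k},\qquad 0\le t\le T_k,\label{e7}\\
\Gamma_t(X_{k+1})&\le5\cdot2^{-k}t,\qquad t\ge T_k.\label{e8}
\end{align}

By \eqref{e6}, the fields $X_k$ converge in $C^\infty$ to a divergence-free
field $X\ne0$ that vanishes outside $B$. For $T_k\le t\le T_{k+1}$ we use
\eqref{e8} at step $k$ and \eqref{e7} at all later steps, and obtain
$$
\Gamma_t(X)\le5\cdot2^{-k}t+1.
$$
Hence $\Gamma_t(X)=o(t)$. By Claim~\ref{c1}, $\Gamma_t(X)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
This time the flow will be a one-parameter subgroup of a torus action on an
increasing union of tubes. From one tube to the next, the speed near the
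boundary drops by a factor of order $a^{j-1}$, where $j$ is the dimension
of the torus, while lengths are distorted only by a factor of order $a$.

Put $j=r+3$ and $m=d-j\ge j+2$. For an integer $a\ge3$ define
$A\in SL_j(\Z)$ by
$$
(Ax)_i=ax_i-x_{i+1}\quad(1\le i<j),\qquad (Ax)_j=x_1 .
$$
The equation $\mu(a-\mu)^{j-1}=1$ has a root $\mu\in(0,1)$. With
$\alpha=(1,a-\mu,\dots,(a-\mu)^{j-1})$ we have
\begin{equation}\label{e9}
A\alpha=\mu\alpha,\qquad \mu\le(a-1)^{-(j-1)},\qquad \|A\|\le a+1 .
\end{equation}

Write $\R^d=\R^{j+1}\times\R^{j+1}\times\R^{d-2j-2}\ni(z,w,v)$. Choose an
embedding $e_0:\T^j\times[-2,2]\to\R^{j+1}$ with constant positive
Jacobian. One obtains it from a hypersurface $\T^j\subset\R^{j+1}$ by
reparametrizing the normal segments. Then
$$
e_1(\theta,y)=(e_0(\theta,y_1),y_2,\dots,y_m)
$$
embeds $\T^j\times2D^m$ in $\R^d$. The pair $(GL^+(d),SO(m))$ is
$(m-1)$-connected. Hence there is a smooth map $E:\T^j\to SO(m)$ such that
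the differential of
$$
e(\theta,y)=e_1(\theta,E(\theta)y)
$$
is null-homotopic as a map into $GL^+(d)$. We use $e$ to identify
$\T^j\times2D^m$ with its image, and now write $V=\T^j\times D^m$. In these
coordinates $\vol$ is a constant multiple of $d\theta\,dy$, and $\theta$
depends only on $z$. Let
$$
\sigma(\theta,y)=(A\theta,\,y/2).
$$
The inverse of $\sigma$ has a very large differential. The next claim says
that $\sigma$ can be isotoped to a map that distorts far less.

\begin{cla}\label{c5}
There are a closed ball $\bar B\supset V$ and a constant $C_0\ge1$, both
independent of $a$, a diffeomorphism $S$ of $\bar B$, and a diffeomorphism
$h$ of $V$ equal to the identity near $\partial V$, such that
\begin{itemize}
\item[(i)] $\|dS\|\le C_0a$ and $\|dS^{-1}\|\le C_0a$;
\item[(ii)] $S$ has constant Jacobian near $\bar B\setminus\inter V$;
\item[(iii)] $S=h\sigma$ on $V$;
\item[(iv)] $h^*\vol$ is invariant under translations of $\theta$ on
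$\{1/2\le|y|\le1\}$.
\end{itemize}
\end{cla}

\begin{proof}
In this proof $C$ does not depend on $a$. Let $\iota(\theta)=e_0(\theta,0)$.
Using a cut-off function in the second variable of $e_0$, choose
$F:\R^{j+1}\to\R^{j+1}$, supported in the image of $e_0$, with
$$
F(e_0(\theta,u))=\iota(A\theta)\quad(|u|\le1),\qquad |F|\le C,\qquad
\|dF\|\le Ca .
$$
For small $\eps>0$, independent of $a$, the H\'enon-type map
$$
S_0(z,w,v)=(F(z)-\eps w,\ \eps z,\ \eps v)
$$
embeds $V$ in $\inter V$. It is the linear map $L(z,w,v)=\eps(-w,z,v)$
followed by the shear $(z,w,v)\mapsto(z+F(w/\eps),w,v)$. We extend the two
factors separately.

Let $\eta_1,\dots,\eta_{j+1}$ be compactly supported divergence-free fields
in the variable $z$ that equal the coordinate fields on a large ball. Let
$\psi(v)$ be a cut-off function equal to one on a large ball. The time-one
map $T$ of the field $\psi(v)\sum_iF_i(w/\eps)\eta_i(z)$ preserves $w$, $v$
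and the volume, and it agrees with the shear on $L(V)$. The $z$-derivatives
of this field are at most $C$, and its other derivatives are at most $Ca$.
By Gronwall's inequality, $\|dT^{\pm1}\|\le Ca$.

Since $\det L>0$, there is a compactly supported diffeomorphism $L_0$ of
$\R^d$ equal to $L$ on $V$. Take an open ball $B$, independent of $a$, that
contains $V$ and the supports of $L_0$ and $T$. Choose a volume form
$\Omega$ on $\bar B$ that is a constant multiple of $\vol$ near
$\bar B\setminus\inter V$, and that has the same masses as $L_0^*\vol$ on
$V$ and on $\bar B\setminus V$. By (M2), $g^*L_0^*\vol=\Omega$ for some $g$
that is isotopic to the identity through diffeomorphisms of $\bar B$
preserving $V$. Neither $L_0$ nor $g$ depends on $a$. Thus $S=TL_0g$
satisfies (i) and (ii), and $S|_V$ is isotopic to $S_0|_V$ through
embeddings of $V$ in $\inter V$.

Next we show that $S|_V$ is isotopic to $\sigma$. The map $S_0$ sends the
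point $(\theta,0)$ of the core to $(\iota(A\theta),\eps\iota(\theta),0)$,
which lies in the disc $\{A\theta\}\times D^m$. We can push these points to
the centers of their discs. By the uniqueness of tubular neighborhoods,
$S|_V$ is then isotopic to a map
$$
(\theta,y)\mapsto(A\theta,\,Q(\theta)y/2),\qquad Q:\T^j\to O(m).
$$
In Euclidean coordinates $dS|_V$ is null-homotopic in $GL^+(d)$, since it
extends to $\bar B$. By the choice of $e$, the same is true in the
coordinates $(\theta,y)$. Hence $\theta\mapsto A\oplus Q(\theta)$ is
null-homotopic in $GL^+(d)$. As $\det A=1$ and $m-1\ge j+1$, the map $Q$ is
null-homotopic in $SO(m)$. This gives the required isotopy.

A slightly thicker tube can be shrunk into $V$, so $S$ and $\sigma$ are
isotopic on it as well. Isotopy extension now gives a diffeomorphism $h$ of
$V$, equal to the identity near $\partial V$, with $S=h\sigma$ on a
neighborhood of $V$. The form $h^*\vol$ is invariant under translations of
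$\theta$ near $|y|=1$, and by (ii) also near $|y|=1/2$. Averaging it over
$\T^j$ on the connected shell $\{1/2<|y|<1\}$ changes it only on a compact
set, and does not change its integral. By (M1) we can achieve (iv) by
composing $h$ with a diffeomorphism compactly supported in this shell. This
does not affect (iii).
\end{proof}

Put $K=C_0a$ and $q=\mu K^2$. By \eqref{e9}, and since $j=r+3$, we can fix
$a$ so large that
\begin{equation}\label{e10}
\mu K^{r+1}<1,\qquad \frac{2\log K}{\log(1/q)}\le\beta .
\end{equation}
Indeed, the first quantity is $O(1/a)$, and the upper limit of the second
as $a\to\infty$ is at most $2/(j-3)=2/r$. From now on constants may depend
on $a$.

Let $\partial_\alpha=\sum_i\alpha_i\partial_{\theta_i}$, and put
$Y=\mu\,h_*\partial_\alpha$ on $V$. Since
$\sigma_*\partial_\alpha=\mu\partial_\alpha$, we get from (iii) that
\begin{equation}\label{e11}
Y=S_*\partial_\alpha\ \text{ on }S(V),\qquad
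Y=\mu\partial_\alpha\ \text{ near }\partial V .
\end{equation}
The tubes $S^{-k}(V)$ increase, and their union $O$ is an open subset of
$B$. Let $W_k=S^{-k}(V)\setminus\inter S^{-k+1}(V)$ for $k\ge0$, and define
$$
X=\begin{cases}
\partial_\alpha&\text{on }V,\\
\mu^{k-1}(S^{-k})_*Y&\text{on }W_k,\ k\ge1,\\
0&\text{on }\R^d\setminus O.
\end{cases}
$$
By \eqref{e11}, the formula for $W_1$ equals $\partial_\alpha$ on $V$. Also,
the formulas for $W_k$ and $W_{k+1}$ both equal
$\mu^k(S^{-k})_*\partial_\alpha$ just inside $\partial S^{-k}(V)$. So $X$ is
smooth on $O$. By (iv), the flow of $Y$ preserves $W_0$ and the volume on
it. By (ii), $S^k:W_k\to W_0$ has constant Jacobian. Hence each $W_k$ is
invariant under $X$, and $X$ is divergence-free on $O$.

To see that $X$ is of class $C^r$ on $\R^d$, take a smooth function $\psi$
that is supported in $\inter V$ and equals one on $S(V)$. The field
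$X'=(\psi\circ S^2-\psi\circ S)X$ is smooth, has compact support in $O$, and
vanishes on $V$. Since $X=\mu^k(S^{-k})_*X$ on $S^{-k}(O\setminus V)$, we
have
\begin{equation}\label{e12}
X=(\psi\circ S)X+\sum_{k\ge0}\mu^kU_k,\qquad U_k=(S^{-k})_*X' .
\end{equation}
The relation $U_{k+1}=(dS)^{-1}(U_k\circ S)$ and (i) give
$\|U_k\|_{C^0}\le CK^k$ and
$$
\|d^iU_{k+1}\|_{C^0}\le K^{i+1}\|d^iU_k\|_{C^0}+C_i\|U_k\|_{C^{i-1}},
\qquad i\ge1.
$$
By induction on $i$, it follows that $\|U_k\|_{C^i}\le C_i'K^{(i+1)k}$. In
view of \eqref{e10}, the series \eqref{e12} converges in $C^r(\R^d)$. In
particular $dX=0$ outside $O$, so $X$ is divergence-free everywhere. Only
the terms with index within two of $k$ contribute on $W_k$, so
$\|dX\|\le Cq^k$ there.

Finally we estimate $df^t$. It is the identity outside $O$, and it is
bounded on $V$. The flow of $Y$ is conjugate to a flow of translations, so
its differentials are uniformly bounded. On $W_k$ we therefore have two
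estimates, the first from the conjugation by $S^k$ and the second from
Gronwall's inequality:
$$
\|df^t\|\le CK^{2k},\qquad \|df^t\|\le\exp(Cq^k|t|).
$$
If $q^k|t|\le1$, the second bound is a constant. If $q^k|t|>1$, then
$K^{2k}\le q^{-k\beta}\le|t|^\beta$ by \eqref{e10}. Thus
$\Gamma_t(X)\le C(1+|t|^\beta)$. By Claim~\ref{c1}, $\Gamma_t(X)$ is
unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We modify the field just constructed inside $V$, where it equals
$\partial_\alpha$. Let
$\eta(y)=\psi(|y|^2)(y_1\partial_{y_2}-y_2\partial_{y_1})$ be a smooth
nonzero field supported in the interior of $D^m$, with flow $\eta^s$. For
$b\in C^1(\T^j)$ of mean zero, the field $X+b(\theta)\eta(y)$ is $C^1$ and
divergence-free. Its flow on $V$ is
$$
(\theta,y)\mapsto\bigl(\theta+t\alpha,\ \eta^{I(t,\theta)}(y)\bigr),\qquad
I(t,\theta)=\int_0^tb(\theta+s\alpha)\,ds .
$$
Put $\Delta(t)=\max_\theta|\nabla_\theta I(t,\theta)|=\Delta(-t)$. Since
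$I(t,\cdot)$ has mean zero, $|I|\le C\Delta$. Moreover,
$\|d\eta^s\|\le C(1+|s|)$, and $|\eta|$ is constant on the orbits of
$\eta$. Hence the maximum over $V$ of the norm of the differential of the
flow is comparable to $1+\Delta(t)$. Outside $V$ this norm is
$O(|t|^\beta)$ for large $|t|$. It remains to choose $b$ so that
$0<\limsup_{t\to\infty}\Delta(t)/\phi(t)<\infty$.

Let $p_k\in\Z^j$ be the first row of $A^k$, so that $p_k\cdot\alpha=\mu^k$,
and let $t_k=1/(2\mu^k)$. Choose an infinite set $\mathcal K$ of indices so
sparse that, from each of its elements to the next, $\phi(t_k)$ at least
doubles and $\phi(t_k)/t_k$ at least halves. Then
$$
b(\theta)=\sum_{k\in\mathcal K}\frac{\phi(t_k)}{t_k|p_k|}
\cos(2\pi p_k\cdot\theta)
$$
is of class $C^1$. Its $k$-th term contributes to $\nabla_\theta I$ a
harmonic with frequency $p_k$ and amplitude
$4\phi(t_k)|\sin(\pi t/(2t_k))|$. Therefore, for $t>0$,
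$$
\Delta(t)\le2\pi\sum_{k\in\mathcal K}\phi(t_k)\min(1,t/t_k)\le8\pi\phi(t).
$$
The frequencies $\pm p_k$ are distinct, so the Fourier coefficient at $p_k$
gives $\Delta(t_k)\ge2\phi(t_k)$ for $k\in\mathcal K$. This completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~V.~Anosov, A.~B.~Katok, {\it New examples in smooth ergodic
theory. Ergodic diffeomorphisms}, Trudy Moskov. Mat. Obshch. {\bf23} (1970),
3--36.

\bibitem{Ba} A.~Banyaga, {\it Formes-volume sur les vari\'et\'es \`a bord},
Enseign. Math. {\bf20} (1974), 127--131.

\bibitem{B} A.~Borichev, {\it Slow area-preserving diffeomorphisms of the
torus}, Israel J. Math. {\bf141} (2004), 277--284.

\bibitem{AG} G.~D'Ambra, M.~Gromov, {\it Lectures on transformation groups:
geometry and dynamics}, Surveys in Differential Geometry {\bf1} (1991),
19--111.

\bibitem{FP} K.~Fr\c{a}czek, L.~Polterovich, {\it Growth and mixing},
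J. Mod. Dyn. {\bf2} (2008), 315--338.

\bibitem{F} R.~Fuchs, {\it Slow diffeomorphisms of a manifold with $\T^2$
action}, arXiv:math/0602354.

\bibitem{H} M.~W.~Hirsch, {\it Differential Topology}, Springer, 1976.

\bibitem{Mo} J.~Moser, {\it On the volume elements on a manifold}, Trans.
Amer. Math. Soc. {\bf120} (1965), 286--294.

\bibitem{P1} L.~Polterovich, {\it Growth of maps, distortion in groups and
symplectic geometry}, Invent. Math. {\bf150} (2002), 655--686;
arXiv:math/0111050.

\bibitem{P2} L.~Polterovich, {\it Slow symplectic maps, continued fractions,
and related stories}, Fields Inst. Commun. {\bf35} (2003), 165--173.

\bibitem{PS} L.~Polterovich, M.~Sodin, {\it A growth gap for diffeomorphisms
of the interval}, J. Anal. Math. {\bf92} (2004), 191--209.

\bibitem{S} D.~Sullivan, {\it A counterexample to the periodic orbit
conjecture}, Publ. Math. IH\'ES {\bf46} (1976), 5--14.

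\bibitem{Y} K.~Yano, {\it Gromov invariant and $S^1$-actions}, J. Fac. Sci.
Univ. Tokyo Sect. IA Math. {\bf29} (1982), 493--501.

\end{thebibliography}
\end{document}
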